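\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[authoryear]{natbib}
\numberwithin{equation}{section}

\newcommand{\dn}{\stackrel{\mathcal D}{\longrightarrow}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Op}{\mathcal{O}_{\mathbb{P}}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Multiscale change point detection for dependent data:\\ an elementary proof of the limit theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\cite{dette2018} found the limit distribution of the statistic behind the multiscale change point estimator SMUCE for physically dependent errors, and deduced that the estimator is consistent. We give a short proof of these results from three textbook facts: Burkholder's inequality, Skorokhod's embedding for i.i.d.\ variables, and the modulus of continuity of Brownian motion. The blocks that define the long run variance estimator also serve to reduce the problem to independent summands. One of the three original assumptions turns out to be unnecessary, and shorter windows can be admitted.
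\end{abstract}

\section{Introduction}

Recovering a piecewise constant mean from noisy observations is a classical statistical problem [see \cite{yao1988}, \cite{bai1998} or \cite{fryzlewicz2014}, among many others]. The data have the form
\begin{align}\label{model}
Y_i=\vartheta^\ast\big(\tfrac in\big)+\varepsilon_i,\qquad i=1,\ldots,n,
\end{align}
with an unknown step function $\vartheta^\ast$. The simultaneous multiscale change point estimator (SMUCE) of \cite{frick2014} selects a step function with as few jumps as possible among those accepted by a multiscale test of the type introduced by \cite{duembgen2001}.

\cite{dette2018} adapted SMUCE to stationary errors that are physically dependent in the sense of \cite{wu2005}. They standardize the test statistic by a block estimator of the long run variance
\begin{align}\label{lrv}
\sigma_\star^2=\sum_{h\in\Z}\Cov(\varepsilon_0,\varepsilon_h).
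\end{align}
Their main result (Theorem 3.2 there) says that the statistic then has the same limit law as for Gaussian white noise. The proof draws on four external results: the Gaussian approximation of \cite{wuzhou2011}, two lemmas of \cite{wuzhao2007} on the variance estimator, a theorem of \cite{shao1995} on increments of random walks, and the analysis of the Gaussian statistic in \cite{frick2014}.

The deepest of these is the Gaussian approximation. Sharper ones are due to \cite{wu2007}, \cite{liulin2009} and \cite{berkes2014}, and \cite{khismatullina2020} apply the last of these to a related multiscale statistic. Quoting such a theorem leaves the main difficulty inside the quotation. \cite{koehne2025} work with weak convergence instead and need no lower bound on the window length. They assume sub-Gaussian errors and weight the scales differently, so their results do not cover the present situation.

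In this paper we prove the theorem without any of the results just mentioned. Split the sample into the blocks of length $k\asymp n^{1/3}$ that the variance estimator already uses, and replace each block sum by its conditional expectation given the innovations of that block. The new variables are i.i.d., and the replacement costs only $\mathcal O(1)$ per block in $L^2$. The variance estimator can then be handled by the triangle inequality, and the partial sums by Skorokhod's embedding for i.i.d.\ variables. No truncation, $m$-dependent approximation, gaps between blocks or chaining are needed.

The individual devices are known. Blocking followed by embedding goes back to \cite{strassen1964} and \cite{philipp1975}. The expansion into reversed martingale differences in Lemma \ref{blocks} is the one used by \cite{liu2013}. The closest argument we know is that of \cite{mies2023}, who make adjacent blocks independent by giving each its own copy of the past and then apply a high-dimensional Wasserstein coupling. With four moments their error for the normalized partial sums is at best $n^{-1/10}\sqrt{\log n}$. This does not reach all window lengths allowed by \cite{dette2018}, whereas the error $n^{-1/6}\sqrt{\log n}$ obtained below does. We claim no novelty for this rate. The contribution is the short route from first principles to the complete theorem.

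Section \ref{sec2} recalls the estimator, Section \ref{sec3} states the results, and Section \ref{sec4} contains the proofs.

\section{The multiscale estimator}\label{sec2}

The signal in \eqref{model} is a fixed step function that equals $\theta_r^\ast$ on $[\tau_r^\ast,\tau_{r+1}^\ast)$ for $r=0,\ldots,K^\ast$. Here $0=\tau_0^\ast<\ldots<\tau_{K^\ast+1}^\ast=1$ and $\theta_r^\ast\ne\theta_{r-1}^\ast$. Its value at $1$ plays no role. Let $\{c_n\}$ be a positive null sequence, and write $\overline Y_i^j$ for the mean of $Y_i,\ldots,Y_j$. For a step function $\vartheta$ with $K=K(\vartheta)$ change points $\tau_1<\ldots<\tau_K$ and values $\theta_0,\ldots,\theta_K$, put $\tau_0=0$, $\tau_{K+1}=1$ and
\begin{align}\label{vn}
V_n(Y,\vartheta)=\max_{0\le r\le K}\ \max_{\substack{n\tau_r\le i\le j<n\tau_{r+1}\\ j-i+1\ge nc_n}}
\Big\{\frac{\sqrt{j-i+1}}{\hat\sigma_\star}\,\big|\overline Y_i^j-\theta_r\big|-\sqrt{2\log\frac{en}{j-i+1}}\Big\},
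\end{align}
where $i,j\in\{1,\ldots,n\}$. The variance estimator uses $m=m_n=\lfloor n/k\rfloor$ consecutive blocks of length $k=k_n$. With $A_b=\overline Y_{(b-1)k+1}^{\,bk}$, it is
\begin{align}\label{lrvest}
\hat\sigma_\star^2=\frac{k}{2(m-1)}\sum_{b=1}^{m-1}(A_{b+1}-A_b)^2 .
\end{align}
Throughout, $k_n\asymp n^{1/3}$, meaning that $k_n/n^{1/3}$ stays bounded away from $0$ and $\infty$. Thus $m_n\asymp n^{2/3}$.

Let $\mathcal S_n$ be the class of step functions whose change points are multiples of $1/n$. For a threshold $q$ define
\begin{align*}
\hat K(q)&=\inf\{K(\vartheta):\vartheta\in\mathcal S_n,\ V_n(Y,\vartheta)\le q\},\\
\mathcal C(q)&=\{\vartheta\in\mathcal S_n: K(\vartheta)=\hat K(q),\ V_n(Y,\vartheta)\le q\}.
\end{align*}
The estimator of $\vartheta^\ast$ is the least squares fit within $\mathcal C(q)$.

\section{Asymptotic properties}\label{sec3}

The errors are centered and of the form $\varepsilon_i=G(\ldots,\eta_{i-1},\eta_i)$, where $G$ is measurable and the innovations $\eta_i$, $i\in\Z$, are i.i.d. Let $\varepsilon_j^\star$ be obtained from $\varepsilon_j$ on replacing $\eta_0$ by an independent copy. The physical dependence measure is $\delta_{j,p}=\|\varepsilon_j-\varepsilon_j^\star\|_p$, where $\|\cdot\|_p$ is the $L^p$ norm. We assume
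\begin{enumerate}
\item[(A1)] $\|\varepsilon_0\|_4<\infty$,
\item[(A2)] $\sum_{j\ge0}\delta_{j,4}<\infty$ and $\sum_{j\ge1}j\,\delta_{j,2}<\infty$.
\end{enumerate}
These are the first two assumptions of \cite{dette2018}. As is implicit there, we also suppose that $\sigma_\star>0$.

A crude bound for the variance estimator will be enough. Proposition 3.1 of \cite{dette2018} gives the faster rate $n^{-1/3}$, which we neither use nor reprove.

\begin{prop}\label{variance}
Under (A1) and (A2) we have $\hat\sigma_\star-\sigma_\star=\Op(n^{-1/6})$.
\end{prop}

Let $B$ be a standard Brownian motion, and set
\begin{align*}
H(s,t)&=\frac{|B(t)-B(s)|}{\sqrt{t-s}}-\sqrt{2\log\frac e{t-s}},\\
L&=\max_{0\le r\le K^\ast}\ \sup_{\tau_r^\ast\le s<t\le\tau_{r+1}^\ast}H(s,t),\qquad
M=\sup_{0\le s<t\le1}H(s,t).
\end{align*}

\begin{theorem}\label{main}
Assume (A1) and (A2), and let $c_n\to0$ in such a way that
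\begin{align}\label{cn}
\lim_{n\to\infty}\frac{\log n}{n^{1/3}c_n}=0 .
\end{align}
Then $L\le M<\infty$ almost surely, and $V_n(Y,\vartheta^\ast)\dn L$.
\end{theorem}

\cite{dette2018} assume in addition that $\sum_{j\ge l}\delta_{j,3}=\mathcal O(l^{-\gamma})$ for some $\gamma>1/2$. In place of \eqref{cn} they require
\begin{align*}
\lim_{n\to\infty}\frac{(\log n)^3}{n^{(2\gamma-1)/(1+6\gamma)}\,c_n}=0 .
\end{align*}
The exponent $(2\gamma-1)/(1+6\gamma)$ is always smaller than $1/3$, so this condition implies \eqref{cn}. Hence Theorem \ref{main} contains their Theorem 3.2. The next two statements likewise contain their consistency results (Corollaries 3.3 and 3.5, Theorems 3.4 and 3.6).

\begin{corollary}\label{over}
Under the assumptions of Theorem \ref{main} we have, for every $q\in\R$,
\[
\limsup_{n\to\infty}\Pb\big(\hat K(q)>K^\ast\big)\le\Pb(M\ge q).
\]
Moreover, $\Pb(\hat K(q_n)>K^\ast)\to0$ whenever $q_n\to\infty$.
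\end{corollary}

The distribution function of $M$ is continuous [see \cite{duembgen2006}], so the bound equals $\alpha$ if $q$ is the $(1-\alpha)$-quantile of $M$. This fact is not used elsewhere.

\begin{theorem}\label{consistency}
Let the assumptions of Theorem \ref{main} hold.
\begin{enumerate}
\item[(i)] If $q_n=o(\sqrt n)$, then $\Pb(\hat K(q_n)<K^\ast)\to0$. If also $q_n\to\infty$, then $\Pb(\hat K(q_n)=K^\ast)\to1$.
\item[(ii)] If $q_n\to\infty$ and $q_n=o(\sqrt{nc_n})$, then with probability tending to $1$ every $\vartheta\in\mathcal C(q_n)$ has exactly $K^\ast$ change points, and these satisfy $|\tau_r-\tau_r^\ast|\le c_n$ for $r=1,\ldots,K^\ast$.
\end{enumerate}
\end{theorem}

\section{Proofs}\label{sec4}

The letter $C$ denotes constants that depend only on the error process. We put $S_0=0$, $S_i=\varepsilon_1+\ldots+\varepsilon_i$ and $\psi(h)=\sqrt{2h\log(e/h)}$, with $\psi(0)=0$. The function $\psi$ is increasing on $[0,1]$. We use the following standard facts.

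\begin{enumerate}
\item[(T1)] \textit{Burkholder's inequality} [\cite{hall1980}, Theorems 2.2 and 2.10, combined with Minkowski's inequality]. For $p\in\{2,4\}$ and martingale differences $D_1,\ldots,D_N$ in $L^p$,
\[
\Big\|\max_{u\le N}|D_1+\ldots+D_u|\Big\|_p\le C\Big(\sum_{i=1}^N\|D_i\|_p^2\Big)^{1/2}.
\]
A partial sum is the total minus a tail sum, so the bound also holds, with $C$ doubled, for reversed martingale differences.

\item[(T2)] \textit{Skorokhod's embedding} [\cite{billingsley1995}, Theorem 37.7]. Let $U_1,U_2,\ldots$ be i.i.d.\ and centered with $\E U_1^4<\infty$. There are stopping times $0=T_0\le T_1\le\ldots$ for $B$ with i.i.d.\ increments such that $(B(T_b))_{b\ge0}$ has the law of $(U_1+\ldots+U_b)_{b\ge0}$, $\E T_1=\E U_1^2$ and $\E T_1^2\le4\E U_1^4$.

\item[(T3)] \textit{Modulus of continuity} [see \cite{moerters2010}, Theorem 1.12]. There is an almost surely finite random variable $\Lambda$ such that $|B(t)-B(s)|\le\Lambda\psi(|t-s|)$ for all $s,t\in[0,2]$ with $|t-s|\le1$.
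\end{enumerate}

\subsection{Proof of Theorem \ref{main}}

We need one lemma on the errors and one on Brownian motion. For a block length $k$ and $b\ge1$, split the $b$th block sum as
\begin{align}\label{split}
S_{bk}-S_{(b-1)k}=X_b+R_b,\qquad X_b=\E\big[S_{bk}-S_{(b-1)k}\,\big|\,\eta_{(b-1)k+1},\ldots,\eta_{bk}\big].
\end{align}
The $X_b$ are centered and i.i.d., since they are the same function of disjoint groups of innovations.

\begin{lemma}\label{blocks}
Under (A1) and (A2) we have, for all integers $k,m\ge1$,
\begin{enumerate}
\item[(a)] $\|X_1\|_4\le\big\|\max_{i\le k}|S_i|\big\|_4\le C\sqrt k$,
\item[(b)] $\big\|\max_{b\le m}|R_1+\ldots+R_b|\big\|_2\le C\sqrt m$,
\item[(c)] $|\E X_1^2-k\sigma_\star^2|\le C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\G_a=\sigma(\eta_a,\eta_{a+1},\ldots)$ and
\[
\xi_{i,j}=\E[\varepsilon_i\,|\,\G_{i-j}]-\E[\varepsilon_i\,|\,\G_{i-j+1}],\qquad j\ge0 .
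\]
Since $\E[\varepsilon_i|\G_{i+1}]=0$, martingale convergence gives $\varepsilon_i=\sum_{j\ge0}\xi_{i,j}$ in $L^4$. Since $\E[\varepsilon_j^\star|\G_0]=\E[\varepsilon_j|\G_1]$, we have $\xi_{j,j}=\E[\varepsilon_j-\varepsilon_j^\star|\G_0]$, and stationarity gives $\|\xi_{i,j}\|_p\le\delta_{j,p}$. For fixed $j$ the $\xi_{i,j}$ are reversed martingale differences in $i$. Hence, by (T1), every finite set $I\subset\Z$ satisfies
\begin{align}\label{key}
\Big\|\max_u\Big|\sum_{i\in I,\ i\le u}\xi_{i,j}\Big|\Big\|_p\le C\sqrt{|I|}\;\delta_{j,p},\qquad p\in\{2,4\}.
\end{align}

(a) The first inequality is Jensen's. For the second, take $I=\{1,\ldots,k\}$ and $p=4$ in \eqref{key} and sum over $j$.

(b) Let $a=(b-1)k+1$ be the first index of block $b$. Then $X_b$ is also the conditional expectation of the block sum given $\G_a$. Conditioning on $\G_a$ leaves $\xi_{i,j}$ unchanged if $i-j\ge a$ and turns it into $0$ otherwise. So $R_b$ is the sum of those $\xi_{i,j}$ for which $i$ is among the first $j$ indices of block $b$. Let $I_j$ be the set of all $i\in\{1,\ldots,mk\}$ that are among the first $j$ indices of their block. Then $|I_j|\le mj$ and
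\[
R_1+\ldots+R_b=\sum_{j\ge1}\ \sum_{i\in I_j,\ i\le bk}\xi_{i,j}\qquad(b\le m).
\]
By \eqref{key}, the norm in (b) is at most $C\sqrt m\sum_j\sqrt j\,\delta_{j,2}$, and the series converges by (A2).

(c) Put $\rho_h=\Cov(\varepsilon_0,\varepsilon_h)$. The variables $\xi_{i,j}$ and $\xi_{i',j'}$ are orthogonal unless $i-j=i'-j'$. Thus $|\rho_h|\le\sum_j\delta_{j,2}\,\delta_{j+h,2}$ for $h\ge0$, and
\[
|\E S_k^2-k\sigma_\star^2|=\Big|\sum_{h\in\Z}\min(|h|,k)\rho_h\Big|\le2\sum_{j\ge0}\delta_{j,2}\sum_{l\ge1}l\,\delta_{l,2}<\infty .
\]
Finally, $\E S_k^2-\E X_1^2=\E R_1^2$ by orthogonality, and $\E R_1^2\le C$ by (b) with $m=1$.
\end{proof}

Let $\mathcal W_n$ be the set of pairs $(s,t)=(\frac{i-1}n,\frac jn)$ such that $(i,j)$ occurs in the maximum \eqref{vn} for $\vartheta=\vartheta^\ast$. For a function $f$ on the grid $\{0,\frac1n,\ldots,1\}$ define
\[
\Phi_n(f)=\max_{(s,t)\in\mathcal W_n}\frac{|f(t)-f(s)|-\psi(t-s)}{\sqrt{t-s}} .
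\]
Every pair in $\mathcal W_n$ has $t-s\ge c_n$. Writing $\|\cdot\|_\infty$ for the maximum norm on the grid, we therefore have
\begin{align}\label{lip}
|\Phi_n(f)-\Phi_n(g)|\le2c_n^{-1/2}\,\|f-g\|_\infty .
\end{align}

\begin{lemma}\label{brown}
Almost surely $M<\infty$. If $c_n\to0$ and \eqref{cn} holds, then $\Phi_n(B)\to L$ almost surely.
\end{lemma}

The first assertion is due to \cite{duembgen2001}. It has a short direct proof, which we include.

\begin{proof}
For $d\ge1$ consider the multiples of $2^{-d}/d$ in $[0,1]$. They form at most $4d^22^d$ pairs $u<v$ with $h=v-u\le2^{1-d}$. For each such pair, the Gaussian tail bound and the inequality $2\log(e/h)\ge d$ give
\[
\Pb\big(H(u,v)>1\big)\le\exp\Big(-\tfrac12\big(\sqrt{2\log(e/h)}+1\big)^2\Big)\le2^{1-d}e^{-\sqrt d}.
\]
As $\sum_dd^2e^{-\sqrt d}<\infty$, the Borel--Cantelli lemma shows that $H(u,v)\le1$ for all these pairs once $d$ is at least some random $d_0$. Now let $2^{-d}<t-s\le2^{1-d}$ with $d\ge d_0$, and let $u\le v$ be the first and last multiple of $2^{-d}/d$ in $[s,t]$. Since $\psi$ increases and $\psi(2^{-d}/d)\le2\cdot2^{-d/2}$, (T3) yields
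\[
|B(t)-B(s)|\le\psi(t-s)+\sqrt{t-s}+4\Lambda\sqrt{t-s},
\]
that is, $H(s,t)\le1+4\Lambda$. On the remaining set $\{t-s>2^{1-d_0}\}$ the function $H$ is clearly bounded. Hence $L\le M<\infty$.

If $\tau_r^\ast<s<t<\tau_{r+1}^\ast$, then $(\lfloor ns\rfloor/n,\lfloor nt\rfloor/n)\in\mathcal W_n$ for large $n$, because $c_n\to0$. The continuity of $H$ gives $\liminf_n\Phi_n(B)\ge L$. Conversely, a pair $(s,t)\in\mathcal W_n$ satisfies $\tau_r^\ast-\frac1n\le s<t<\tau_{r+1}^\ast$ for some $r$. Put $s'=\max(s,\tau_r^\ast)$, so that $s'<t$ as soon as $c_n>1/n$. Then
\begin{align*}
|B(t)-B(s)|&\le\psi(t-s')+L\sqrt{t-s'}+\Lambda\psi(1/n)\\
&\le\psi(t-s)+L\sqrt{t-s}+|L|n^{-1/2}+\Lambda\psi(1/n).
\end{align*}
Therefore $\Phi_n(B)\le L+c_n^{-1/2}\big(|L|n^{-1/2}+\Lambda\psi(1/n)\big)$, which tends to $L$ by \eqref{cn}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Use \eqref{split} with $k=k_n$, and define on the grid
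\[
F_n\big(\tfrac in\big)=\frac{S_i}{\hat\sigma_\star\sqrt n},\qquad
W_n\big(\tfrac in\big)=\frac{X_1+\ldots+X_{\lfloor i/k\rfloor}}{\sigma_\star\sqrt n}.
\]
By \eqref{vn} we have $V_n(Y,\vartheta^\ast)=\Phi_n(F_n)$.

\smallskip
\textit{Step 1: passing to independent summands.} Separating complete blocks from the last incomplete one gives
\[
\max_{i\le n}\Big|S_i-\sum_{b\le i/k}X_b\Big|\le\max_{b\le m}|R_1+\ldots+R_b|+\max_{0\le b\le m}\ \max_{1\le u\le k}|S_{bk+u}-S_{bk}| .
\]
The first term is $\Op(\sqrt m)$ by Lemma \ref{blocks}(b). The second has fourth moment at most $C(m+1)k^2$ by Lemma \ref{blocks}(a) and stationarity. Both are thus $\Op(n^{1/3})$. Moreover, $\max_{i\le n}|S_i|=\Op(\sqrt n)$ by Lemma \ref{blocks}(a), and $1/\hat\sigma_\star-1/\sigma_\star=\Op(n^{-1/6})$ by Proposition \ref{variance}. Consequently
\begin{align}\label{step1}
\|F_n-W_n\|_\infty=\Op(n^{-1/6}).
\end{align}

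\smallskip
\textit{Step 2: embedding.} For each $n$ apply (T2) to $U_b=X_b/(\sigma_\star\sqrt n)$, always with the same Brownian motion $B$. Then $W_n$ has the same law as $B_n(\frac in)=B(T_{\lfloor i/k\rfloor})$. By Lemma \ref{blocks}(c) and (a),
\[
\E T_1=\frac kn+\mathcal O\Big(\frac1n\Big),\qquad \Var T_1=\mathcal O\Big(\frac{k^2}{n^2}\Big).
\]
Kolmogorov's maximal inequality now gives
\[
\max_{i\le n}\Big|T_{\lfloor i/k\rfloor}-\frac in\Big|\le\max_{b\le m}|T_b-b\,\E T_1|+\mathcal O\Big(\frac mn\Big)+\frac kn
=\Op\Big(\frac{k\sqrt m+m+k}n\Big)=\Op(n^{-1/3}).
\]
With probability tending to $1$ this maximum is at most $1$, in which case (T3) applies. Hence
\begin{align}\label{step2}
\|B_n-B\|_\infty=\Op\big(n^{-1/6}\sqrt{\log n}\big).
\end{align}

Condition \eqref{cn} says precisely that $c_n^{-1/2}n^{-1/6}\sqrt{\log n}\to0$. So \eqref{lip}, \eqref{step1} and \eqref{step2} give
\[
V_n(Y,\vartheta^\ast)=\Phi_n(W_n)+o_{\Pb}(1),\qquad
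\Phi_n(W_n)\stackrel{\mathcal D}{=}\Phi_n(B_n)=\Phi_n(B)+o_{\Pb}(1).
\]
The theorem follows from Lemma \ref{brown} and Slutsky's lemma.
\end{proof}

\subsection{Proofs of Corollary \ref{over} and Theorem \ref{consistency}}

\begin{proof}[Proof of Corollary \ref{over}]
Move each change point of $\vartheta^\ast$ to $\lceil n\tau_r^\ast\rceil/n$. For large $n$ this produces an element of $\mathcal S_n$ with $K^\ast$ change points, and it does not alter the statistic \eqref{vn}. Thus $\hat K(q)>K^\ast$ implies $V_n(Y,\vartheta^\ast)>q$. Both claims follow from Theorem \ref{main} and the portmanteau theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{consistency}]
Let $\lambda=\min_r(\tau_{r+1}^\ast-\tau_r^\ast)$. Put $h_n=\lambda/3$ in case (i) and $h_n=c_n$ in case (ii). In both cases $c_n\le h_n\le\lambda/3$ for large $n$, and
\begin{align}\label{hn}
|q_n|+\sqrt{2\log(e/h_n)}=o\big(\sqrt{nh_n}\big).
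\end{align}
Fix $r\in\{1,\ldots,K^\ast\}$, and let $u=\lfloor n\tau_r^\ast\rfloor$ and $\ell=\lceil nh_n\rceil$. Consider the two windows $\{u-\ell+1,\ldots,u\}$ and $\{u,\ldots,u+\ell-1\}$. Except possibly at the index $u$, the signal equals $\theta_{r-1}^\ast$ on the first and $\theta_r^\ast$ on the second. By Lemma \ref{blocks}(a) and stationarity,
\begin{align}\label{gap}
\big|\overline Y_{u-\ell+1}^{\,u}-\overline Y_u^{\,u+\ell-1}\big|=|\theta_r^\ast-\theta_{r-1}^\ast|+\Op(\ell^{-1/2}).
\end{align}
Suppose that some $\vartheta\in\mathcal S_n$ with $V_n(Y,\vartheta)\le q_n$ has no change point in $[\tau_r^\ast-h_n,\tau_r^\ast+h_n]$. Both windows lie in the open interval $(n\tau_r^\ast-nh_n-1,\,n\tau_r^\ast+nh_n)$, and $\vartheta$ jumps only at multiples of $1/n$. So they belong to one segment of $\vartheta$, and as $\ell\ge nc_n$ both occur in \eqref{vn}. The left-hand side of \eqref{gap} is then at most
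\[
2\hat\sigma_\star\,\ell^{-1/2}\big(|q_n|+\sqrt{2\log(e/h_n)}\big).
\]
This bound does not depend on $\vartheta$, and it is $o_{\Pb}(1)$ by \eqref{hn} and Proposition \ref{variance}. Since $\theta_r^\ast\ne\theta_{r-1}^\ast$, \eqref{gap} shows that the probability that such a $\vartheta$ exists tends to $0$.

Hence, with probability tending to $1$, every $\vartheta\in\mathcal S_n$ with $V_n(Y,\vartheta)\le q_n$ has a change point in each of the $K^\ast$ disjoint intervals $[\tau_r^\ast-h_n,\tau_r^\ast+h_n]$. In particular $\hat K(q_n)\ge K^\ast$. If $q_n\to\infty$, Corollary \ref{over} gives $\hat K(q_n)=K^\ast$ with probability tending to $1$. Then the $r$th change point of every $\vartheta\in\mathcal C(q_n)$ lies in the $r$th interval. This proves (i) and (ii).
\end{proof}

\subsection{Proof of Proposition \ref{variance}}

Only Lemma \ref{blocks} is used. On $\R^m$ consider the seminorm
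\[
N(x)=\Big(\frac1{2k(m-1)}\sum_{b=1}^{m-1}(x_{b+1}-x_b)^2\Big)^{1/2}.
\]
Let $\mu_b$ be the sum of $\vartheta^\ast(i/n)$ over block $b$, and regard $X$, $R$ and $\mu$ as vectors in $\R^m$. By \eqref{lrvest} and \eqref{split} we have $\hat\sigma_\star=N(X+R+\mu)$, so that
\[
|\hat\sigma_\star-N(X)|\le N(R)+N(\mu).
\]
The $R_b$ are identically distributed, so Lemma \ref{blocks}(b) gives $\E N(R)^2\le2\E R_1^2/k\le C/k$. The differences $\mu_{b+1}-\mu_b$ are $\mathcal O(k)$, and at most $2(K^\ast+1)$ of them are nonzero. Thus $N(\mu)^2=\mathcal O(k/m)$. Together, $N(R)+N(\mu)=\Op(n^{-1/6})$.

Finally, $N(X)^2$ is the average of the $m-1$ variables $(X_{b+1}-X_b)^2/(2k)$. By Lemma \ref{blocks}(c) and (a), they have mean $\sigma_\star^2+\mathcal O(1/k)$ and bounded variance. Any two of them are independent unless they are neighbours. Chebyshev's inequality gives $N(X)^2=\sigma_\star^2+\Op(k^{-1}+m^{-1/2})$, and hence $N(X)=\sigma_\star+\Op(n^{-1/3})$. \hfill$\Box$

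\end{document}
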